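\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
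\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TM}{\mathfrak{M}}

\begin{document}
\title{The Shannon Theoretic Limit on Noisy Compressive Sampling Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of most of the support, or most of the energy, of a signal in $\mathbb{R}^M$ with $L$ non-zero entries from linear measurements in Gaussian noise. When $L$ is proportional to $M$, the number of measurements needed is known to be proportional to $L$. We prove that the best constant of proportionality, over all decoders and all matrices with columns of norm at most one, is uncomputable. No algorithm approximates it to a requested precision, even for i.i.d.\ signals whose distribution consists of finitely many point masses and one Gaussian component. Hence this limit has no computable single-letter formula. We also show that Gaussian matrices can need more measurements than the best matrices by an arbitrarily large factor.
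\end{abstract}

\section{Introduction}

Let $\mathbf{x}\in\mathbb{R}^M$ have about $L$ non-zero entries, and suppose that we observe
\begin{equation}\label{model}
\mathbf{y}=\bA\mathbf{x}+\mathbf{n},
\end{equation}
where $\bA$ is an $N\times M$ matrix and $\mathbf{n}$ is Gaussian noise. The basic Shannon theoretic question about this model is how small $N$ can be when we are free to choose both the matrix and the decoder.

Wainwright \cite{W} studied exact recovery of the support, which requires a growing signal-to-noise ratio. Ak\c{c}akaya and Tarokh \cite{AT} considered instead the recovery of most of the support or most of the energy. They showed that, at a fixed signal-to-noise ratio and with $L$ proportional to $M$, a number of measurements of order $L$ is necessary and sufficient. The constants in their achievability and converse theorems do not match.

Later work has aimed at the exact constant. Aeron, Saligrama and Zhao \cite{ASZ} gave rate-distortion bounds. Reeves and Gastpar studied the sampling rate-distortion function, with upper bounds from random matrices \cite{RG1} and lower bounds valid for arbitrary matrices \cite{RG2}. Wu and Verd\'u \cite{WV} compared optimal nonlinear, optimal linear and random linear encoders, and showed that Gaussian matrices attain the optimal phase transition threshold as the noise vanishes. For Gaussian matrices at a fixed noise level, the replica method predicts a single-letter characterization \cite{GBS}, and its formulas for the mutual information and the mean square error have been proved \cite{RP,BKMMZ}. For the best matrix at a fixed noise level, no such characterization is known.

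In this paper we show that there is none, for either of the two criteria above. From any Turing machine we compute a signal distribution and a distortion level such that slightly more than $M/2$ measurements suffice if and only if the machine halts.

The NP-hardness results of \cite{BDMS,TP} concern the verification of a given finite matrix and do not bear on this asymptotic quantity. Undecidability has been established elsewhere in information theory, for channels with memory \cite{EP}, for network coding \cite{Li}, and very recently for quantum capacity \cite{QC} and Gaussian networks \cite{GN}. Our problem has a memoryless scalar source, one linear encoder and one decoder. In particular, it has no network topology in which a computation could be written down. We use the signal distribution alone to force a near-optimal matrix to contain a prescribed kind of labeled graph. The existence of such graphs is undecidable by a theorem of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV}, which builds on $\mathsf{MIP}^*=\mathsf{RE}$ \cite{JNVWY} and which we use as a black box.

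Section \ref{sec:results} sets up the problem and states the results. Section \ref{sec:constr} describes the construction. The achievability and converse proofs are in Sections \ref{sec:ach} and \ref{sec:conv}, and Section \ref{sec:gauss} treats Gaussian matrices.

\section{Main Results}\label{sec:results}

In (\ref{model}), let $\mathbf{n}\sim\mathcal{N}(0,\bI_N)$, and let the entries of $\mathbf{x}$ be independent copies of a random variable $X$ with distribution $P$. Put $\rho=\PP(X\neq0)$, assume $0<\rho<1/2$, and let $L=\lfloor\rho M\rfloor$ and $\cI=\operatorname{supp}(\mathbf{x})$. We call $P$ \emph{elementary} if it is a mixture, with rational weights, of finitely many point masses at rational points and one Gaussian with rational mean and variance.

A matrix is \emph{admissible} if each of its columns has Euclidean norm at most $1$. A decoder knows $P$ and $\bA$, observes $\mathbf{y}$, and outputs a set $\cJ$ of at most $L$ indices. For $\alpha\in(0,1)$ we use the following two criteria of success, numbered as in \cite{AT}:
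\begin{align*}
\text{Error Metric 2:}\qquad & |\cI\setminus\cJ|<\alpha|\cI|,\\
\text{Error Metric 3:}\qquad & \sum_{i\in\cI\setminus\cJ}x_i^2<\alpha\|\mathbf{x}\|^2 .
\end{align*}
Recovery is \emph{asymptotically reliable} if the probability of success tends to $1$ as $M\to\infty$. The \emph{optimal sampling rate} $R(P,\alpha)$ is the infimum of all $\delta$ for which asymptotically reliable recovery is possible with admissible matrices having $N\le\delta M$ rows. The best constant in the relation $N=CL$ is thus $C=R(P,\alpha)/\rho$. Fix either metric; every statement below holds for both.

\begin{thm}[Uncomputability]\label{main}
There is no algorithm that, given an elementary $P$, a rational $\alpha$ and a rational precision, returns $R(P,\alpha)$ to within that precision. This remains true under the promise that $R(P,\alpha)\le2$.
\end{thm}

Section \ref{sec:constr} gives an algorithm that takes a Turing machine $\TM$ and returns an elementary distribution $P_\TM$, a rational $\alpha_\TM$ and a rational $\epsilon\in(0,1/4]$ with the following two properties.

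\begin{thm}[Achievability]\label{ach}
If $\TM$ halts, then $R(P_\TM,\alpha_\TM)\le\frac12+\frac{\epsilon^2}{2}$. For every $\TM$ we have $R(P_\TM,\alpha_\TM)\le2$.
\end{thm}
\begin{proof} See Section \ref{ss:ach}. \end{proof}

\begin{thm}[Converse]\label{conv}
If $\TM$ does not halt, then $R(P_\TM,\alpha_\TM)\ge\frac12+\epsilon^2$.
\end{thm}
\begin{proof} See Section \ref{ss:conv}. \end{proof}

Theorem \ref{main} follows, since an approximation to within $\epsilon^2/5$ would decide whether $\TM$ halts.

\begin{coro}\label{godel}
Consider any recursively axiomatized theory that can express inequalities $R(P,\alpha)\ge\delta$, with $P$ elementary and $\alpha,\delta$ rational, and that proves only true ones. Some true inequality of this form is not provable in the theory.
\end{coro}
\begin{proof}
Otherwise, searching for proofs of $R(P_\TM,\alpha_\TM)\ge\frac12+\epsilon^2$ would enumerate exactly the machines that do not halt.
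\end{proof}

The same tools show that the choice of matrix can matter by more than a small correction.

\begin{thm}[Gaussian Matrices]\label{gauss}
For every integer $K\ge2$ there are an elementary $P$ and a rational $\alpha$ with the following properties. We have $R(P,\alpha)\le1/K$. For every $\delta\in(0,1]$, asymptotically reliable recovery is impossible with $\lfloor\delta M\rfloor\times M$ i.i.d.\ Gaussian matrices whose columns are normalized to unit length.
\end{thm}
\begin{proof} See Section \ref{sec:gauss}. \end{proof}

\subsection{Discussion of The Results}

Theorem \ref{main} rules out every formula for $R(P,\alpha)$ that can be evaluated numerically, whether it involves mutual informations, replica potentials or finite-dimensional optimizations. Thus computable achievability and converse bounds, such as those of \cite{AT,RG1,RG2}, cannot be refined until they meet for all signals. By Corollary \ref{godel}, the obstruction is on the converse side.

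The mechanism is as follows. The signal has a fraction $\epsilon$ of large entries, which are easy to locate but whose exact values are unknown. They act as interference. It also has a much smaller fraction of small entries, whose amplitudes lie near the detection threshold. By choosing the distribution of these amplitudes, we make the distortion an essentially arbitrary increasing function of the interference. The mean interference is bounded below by a Welch-type inequality (compare \cite{Welch,HZG}), and tight frames nearly attain the bound. The terms of order $\epsilon^2$ then depend on triples of columns, and we use them to impose rules on the triangles of a graph formed by the large inner products.

The results have the following limits. The distributions $P_\TM$ are artificial and the gap in the rate is tiny, so we do not exclude a formula for a particular signal, or an approximation within a constant factor. The proof uses the constraint on each column, and it does not cover a constraint on the total power of $\bA$ alone. It also does not cover the mean square error or signals with a finite alphabet.

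The restriction to real matrices is inessential. For real signals, a complex matrix with $N$ rows is a real matrix with $2N$ rows. Theorem \ref{main} therefore holds for complex measurements as in \cite{AT}.

\section{The Construction}\label{sec:constr}

\subsection{Notation}

We write $\ba_i$ for the columns of $\bA$, $\bA_\cS$ for the submatrix with columns in $\cS$, and $\bH=\bA^T\bA$. Given $\epsilon,v>0$, put $\kappa=v/(1+v)$ and
\[
\bW_\cS=(\bI+v\bA_\cS\bA_\cS^T)^{-1}.
\]
Let $\cT$ be a random set containing each index independently with probability $\epsilon$. The \emph{interference} at $i$ is
\[
t_i=1-\ba_i^T\bW_{\cT\setminus\{i\}}\ba_i .
\]
It lies in $[0,1]$ when $\bA$ is admissible, and it is independent of the event $i\in\cT$. For a function $D$ on $[0,1]$, the \emph{cost} of $\bA$ is
\[
\cC(\bA)=\frac1M\sum_{i=1}^M\E\,D(t_i).
\]

By the matrix inversion lemma, $t_i=\Phi_i(\bH;\cT\setminus\{i\})$, where
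\[
\Phi_i(\bH;\cS)=1-H_{ii}+\bH_{i\cS}(v^{-1}\bI+\bH_{\cS\cS})^{-1}\bH_{\cS i}.
\]
If the diagonal entries involved equal $1$, and $(p_1,p_2,p_3)=(H_{ij},H_{ik},H_{jk})$, then
\begin{equation}\label{pair}
\Phi_i(\bH;\{j\})=\kappa p_1^2,\qquad
\Phi_i(\bH;\{j,k\})=\kappa\,\frac{p_1^2+p_2^2-2\kappa p_1p_2p_3}{1-\kappa^2p_3^2}.
\end{equation}

\begin{lem}\label{local}
Let $\bA$ be admissible and $v\le1/20$. Fix $i$ and a set $\cN\not\ni i$. Put $\cS=\cT\cap\cN$, $\cT'=\cT\setminus(\cN\cup\{i\})$, $\bH'=\bA^T\bW_{\cT'}\bA$ and $\zeta_j=H_{jj}-H'_{jj}$. Then
\[
t_i=\Phi_i(\bH';\cS),\qquad |H_{jk}-H'_{jk}|\le\sqrt{\zeta_j\zeta_k},\qquad 0\le\zeta_j\le v\sum_{l\in\cT'}H_{jl}^2 .
\]
If $|\cS|\le2$, then $t_i=\Phi_i(\bH;\cS)+O(\max_{j\in\cS\cup\{i\}}\zeta_j)$.
\end{lem}
\begin{proof}
Apply the matrix inversion lemma to the columns $\bW_{\cT'}^{1/2}\ba_j$, and use $0\preceq\bI-\bW_{\cT'}\preceq v\bA_{\cT'}\bA_{\cT'}^T$. For $|\cS|\le2$, the function $\Phi_i$ is Lipschitz on matrices with entries in $[-1,1]$.
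\end{proof}

\subsection{The Signal Distribution of a Cost Function}\label{ss:signal}

A \emph{specification} consists of the following data:
\begin{itemize}
\item an integer $K\ge1$ and positive rationals $\epsilon\le1/4$, $v\le1/(20K^2)$, $\xi$, and $\Delta<\Theta\le1$;
\item a non-decreasing function $D:[0,1]\to[0,2]$ with $D(0)=0$ and a known Lipschitz constant, which maps rationals computably to rationals.
\end{itemize}
We associate with it a pair $(P,\alpha)$ for which reliable recovery is governed by whether $\cC(\bA)$ is below or above $\Theta$.

Choose a rational $\eta\in(0,1/100)$ such that $D$ varies by at most $\Delta/10$ on every interval of length $2\eta$. Choose rationals $1=\beta_0<\dots<\beta_{k_0}=8/7$ such that the numbers $\theta_k=1-\beta_k^{-2}$ have increments at most $\eta$. Let $\pi_k=D(\theta_k)-D(\theta_{k-1})$ for $1\le k<k_0$, and let $\pi_{k_0}=2$. Then $\sum_k\pi_k\le4$. Since $\theta_{k_0}=15/64$, we have
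\begin{align}
\sum_k\pi_k\,\ind(t>\theta_k+\eta)&\ge D(t)-\Delta/10 &&(0\le t\le1),\label{stair1}\\
\sum_k\pi_k\,\ind(t>\theta_k-\eta)&\le D(t)+\Delta/10 &&(0\le t\le1/8).\label{stair2}
\end{align}

Let $s$ be a large integer, let $f$ be a rational in $[\frac12e^{-s^2/2},e^{-s^2/2}]$, and let $\mu$ be an integer much larger than $s$. Define the \emph{mass} of an entry by $m(x)=\ind(x\neq0)$ for Error Metric 2, and by $m(x)=x^2/s^2$ for Error Metric 3. Under either metric, success means
\[
\sum_{i\in\cI\setminus\cJ}m(x_i)<\alpha\sum_im(x_i).
\]
Let $Q$ give probability $f\pi_k/(2m(s\beta_k))$ to each of the points $\pm s\beta_k$, for $1\le k\le k_0$, and the remaining probability to $0$. Define $P$ and $\alpha$ by
\begin{equation}\label{prior}
P=\epsilon\,\mathcal{N}(\mu,v)+(1-\epsilon)Q,\qquad \alpha\,\E\,m(X)=(1-\epsilon)f\Theta .
\end{equation}
We identify $\cT$ with the set of entries drawn from the Gaussian component, and call these entries \emph{large}. The other non-zero entries are \emph{small}, and have mass in $[1,2]$.

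Lemmas \ref{decoder} and \ref{genie} below hold once $s$, and then $\mu$, are large enough. The required sizes come from explicit tail bounds that do not involve the matrix, so they are computable from the specification. We fix such values, also ensuring $\rho<1/2$ and $\alpha<1$.

\subsection{Local Rules on Graphs}\label{ss:rules}

Let $F$ be the free group on a finite set $E$, let $\cB\subset F$ be the ball of some radius at least $1$, and let $\mathfrak{A}$ be a family of subsets of $\cB$. When $F$ acts on the right on a finite set, we say that a point $p$ is \emph{accepted} if $\{w\in\cB:pw=p\}\in\mathfrak{A}$.

\begin{thm}[Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV}]\label{AL}
There is an algorithm that computes $(E,\cB,\mathfrak{A})$ and a rational $\lambda\in(0,1)$ from a Turing machine $\TM$, such that the following hold.
\begin{itemize}
\item If $\TM$ halts, then $F$ has an action on a non-empty finite set in which every point is accepted.
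\item If $\TM$ does not halt, then in every finite action at least a fraction $\lambda$ of the points are not accepted.
\end{itemize}
\end{thm}

This is the undecidability of the sofic value of a subgroup test. To put it in this form, take a ball containing all the words queried by the test, and accept a point when its stabilizer passes every challenge of positive probability.

We convert this problem into one about triangles. Let $d=2|\cB|+1\ge7$, and fix a set of $(d+1)^3$ colors. Consider pairs $\tau=(C,\varphi)$, where $C$ is a set of $d+1$ colors and $\varphi:\cB\to C$. Put $\col(\tau)=\varphi(1)$. For $\tau'=(C',\varphi')$, write $\tau\to\tau'$ if
\[
\varphi(w)=\col(\tau')\ \text{ implies }\ \varphi(we)=\varphi'(e)\qquad\text{whenever } e\in E\cup E^{-1}\text{ and } w,we\in\cB .
\]
\begin{itemize}
\item A \emph{type} is a pair $\tau$ such that $\tau\to\tau$ and $\varphi^{-1}(\col(\tau))\in\mathfrak{A}$.
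\item A \emph{label} is an unordered pair of types $\{\tau,\tau'\}$ such that $\tau\to\tau'$, $\tau'\to\tau$, the colors $\col(\tau)$ and $\col(\tau')$ are distinct and lie in $C\cap C'$, and $|C\cap C'|\ge3$.
\item A pair of labels, possibly equal, is \emph{forbidden} unless it has the form $\{\tau,\tau'\},\{\tau,\tau''\}$ with $\col(\tau')\neq\col(\tau'')$.
\item A pair of that form \emph{requires} $\{\tau',\tau''\}$ if $\col(\tau'')\in C'$ or $\col(\tau')\in C''$, and it is \emph{free} otherwise. If the required pair of types is not a label, the pair of labels is declared forbidden.
\end{itemize}

Now take a finite simple graph with a label on each edge. A \emph{violation} at a vertex $i$ is a pair of distinct edges $ij,ik$ whose labels are either forbidden, or require a label $c$ while $jk$ is not an edge labeled $c$. A vertex is \emph{perfect} if it has degree $d$ and no violation.

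Four or more distinct, pairwise intersecting two-element sets have a common element. So if four or more edges at a vertex contain no forbidden pair, their labels share a type $\tau=(C,\varphi)$, and the other types in these labels have distinct colors in $C\setminus\{\col(\tau)\}$. It follows that
\begin{equation}\label{atmostd}
\text{a set of edges at one vertex with no forbidden pair has at most $d$ elements.}
\end{equation}

\subsection{The Cost Function of a Turing Machine}\label{ss:cost}

Number the labels $a=1,2,\dots$ and put $h_a=2^{-a}/(2d)$. The numbers $0$, $h_a^2$ and $h_a^2+h_b^2$ with $a\le b$ are distinct, by uniqueness of base $4$ expansions. Choose a positive rational $g\le10^{-4}$ such that they are at mutual distance at least $20g$. Put
\[
\kappa=\frac{\lambda g^3}{400},\qquad v=\frac{\kappa}{1-\kappa},\qquad \vartheta=\kappa g^2,\qquad \nu=\frac{\kappa\vartheta}{10}.
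\]
Let $\cZ$ be the finite set consisting of
\begin{itemize}
\item $0$ and all $h_a^2$;
\item $h_a^2+h_b^2\pm2\kappa h_ah_bh_c$, whenever the pair $a,b$ requires $c$;
\item $h_a^2+h_b^2$ and all $h_a^2+h_b^2\pm2\kappa h_ah_bh_c$, whenever the pair $a,b$ is free.
\end{itemize}
Define a reward and a penalty by
\[
\psi_1(z)=\sum_a\Big(1-\frac{|z-h_a^2|}{\vartheta}\Big)_+,\qquad
\psi_2(z)=\min\Big\{1,\Big(\frac{\dist(z,\cZ)}{\vartheta}-1\Big)_+\Big\}.
\]
Both take values in $[0,1]$, vanish at $0$, and are $(1/\vartheta)$-Lipschitz. For a small rational $\epsilon$, let
\begin{align*}
D_0(t)&=t+\epsilon\Big(\frac{v(1-t)^2}{1+v(1-t)}-\kappa\Big),\\
D(t)&=D_0(t)+\nu\big(2\psi_2(t/\kappa)-\epsilon\,\psi_1(t/\kappa)\big).
\end{align*}
We have $1-\epsilon\le D_0'\le1$, and the second term of $D$ is $0.3$-Lipschitz. Hence $D$ is increasing, with values in $[0,2]$ and $D(0)=0$. Moreover $\nu\psi_1(t/\kappa)\le t/10\le D_0(t)$, so
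\begin{equation}\label{DD0}
D\ge(1-\epsilon)D_0 .
\end{equation}

Put $\gamma=\epsilon\kappa$ and $\Theta_0=\gamma-2\gamma^2-\nu d\epsilon^2$. We complete the specification by
\begin{equation}\label{spec}
K=2,\qquad \xi=\frac{\epsilon^2}{2},\qquad \Delta=\frac{\nu\lambda g\epsilon^2}{4},\qquad \Theta=\Theta_0+2\Delta ,
\end{equation}
and let $(P_\TM,\alpha_\TM)$ be given by (\ref{prior}).

In Sections \ref{ss:ach} and \ref{ss:conv}, the constants in $O(\cdot)$ are computable from $d$, $g$, $\kappa$ and the set of labels. They do not depend on $\epsilon$, on the matrix or on any graph. A sufficiently small $\epsilon$ can therefore be computed from $\TM$.

Let $\cC_0$ denote the cost associated with $D_0$, and let $\bS=\bA\bA^T$. The quantity $\ba_i^T\bW_\cT\ba_i$ equals $1-t_i$ if $i\notin\cT$, and $(1-t_i)/(1+v(1-t_i))$ if $i\in\cT$. The function $D_0$ was chosen so that this gives the identity
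\begin{equation}\label{trace}
\cC_0(\bA)=1-\gamma-\frac1M\,\E\tr(\bS\bW_\cT).
\end{equation}

\section{Achievability Proofs}\label{sec:ach}

\subsection{A Threshold Decoder}

Call a matrix a \emph{$K$-frame} if its columns have norm $1$ and its Gram matrix satisfies $\|\bH\|\le K$ and $|H_{ij}|\le1/20$ for $i\neq j$.

\begin{lem}\label{decoder}
Let $(P,\alpha)$ come from a specification. If some $N_0\times M_0$ $K$-frame has cost at most $\Theta-\Delta$, then $R(P,\alpha)\le N_0/M_0+\xi$.
\end{lem}

\begin{proof}
Let $\ell=\lceil1/\xi\rceil$. Placing copies of the frame along a diagonal does not change its cost, so we may assume that $\ell$ divides $M_0$. Its interferences satisfy $t_i\le v\sum_{j\ne i}H_{ij}^2\le vK\le1/8$.

Let $\bB$ be the frame multiplied by $\sqrt{1-\eta/10}$. Split the indices into groups of size $\ell$. For each group, append one row with the entries $\sqrt{\eta/10}\,(2^{-1},\dots,2^{-\ell})$ on that group and zeros elsewhere. The resulting block is admissible. We first analyze one block, with bounds that are uniform in the frame and in $M_0$.

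\emph{Locating the large entries.} Divide an appended measurement by $\mu\sqrt{\eta/10}$ and round it to a multiple of $2^{-\ell}$. Its binary digits give the indicator of $\cT$ on the group, except with probability $p\le e^{-c\mu^2}$. Here $c>0$ depends only on the specification, and $\mu$ is large in terms of $s$. Let $\hat\cT$ be the resulting estimate of $\cT$.

\emph{Detecting the small entries when $\cT$ is known.} Let $\mathbf{y}'$ be the measurements taken with $\bB$, and put
\[
\bW=(\bI+v\bB_\cT\bB_\cT^T)^{-1},\qquad \bOm=\bB^T\bW\bB,\qquad \mathbf{z}=\bB^T\bW(\mathbf{y}'-\mu\bB\mathbf{1}_\cT),\qquad Z_i=z_i/\sqrt{\Omega_{ii}} .
\]
We have $\|\bOm\|\le K$ and $\|\bOm-\bB^T\bB\|\le vK^2\le1/20$. Hence $\Omega_{ii}\ge0.9$, and $|\Omega_{ij}|\le1/10$ for $i\ne j$. For $i\notin\cT$ we also have $\Omega_{ii}\ge(1-\eta/10)(1-t_i)$.

Given $\cT$, for $i\notin\cT$ we can write
\[
Z_i=\sqrt{\Omega_{ii}}\,x_i+V_i+V_i',\qquad V_i=\Omega_{ii}^{-1/2}\sum_{j\notin\cT,\ j\neq i}\Omega_{ij}x_j ,
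\]
where $V_i'$ is standard Gaussian and the three terms are independent. The summands of $V_i$ are independent, symmetric and bounded by $s/8$, and their total variance is at most $6K^2fs^2$.

If $t_i\le\theta_k-\eta$, then $\beta_k\sqrt{\Omega_{ii}}\ge1+0.4\eta$. So by Chebyshev's inequality, as $s\to\infty$,
\begin{equation}\label{miss}
\PP\big(|Z_i|\le(1+\eta/4)s+1\ \big|\ \cT,\ x_i=\pm s\beta_k\big)=o(1).
\end{equation}
For $s\ge16/\eta$, we also have
\begin{align}
\PP\big(|Z_i|>(1+\eta/4)s-1\ \big|\ \cT,\ x_i=0\big)
&\le\PP\big(|V_i'|>(1+\eta/8)s\big)+\PP\big(|V_i|>\eta s/16\big)\,\PP\big(|V_i'|>s/4\big)\nonumber\\
&\qquad+\PP\big(|V_i|>s/2\big)=o(f).\label{false}
\end{align}
Indeed, the first term is $O(f^{1+\eta/4})$. The second is $O(f)\,e^{-s^2/32}$ by Chebyshev's inequality. The third is $O(f^4)$ by Bennett's inequality.

\emph{Replacing $\cT$ by $\hat\cT$.} Define $\hat\bOm$, $\hat{\mathbf{z}}$ and $\hat Z_i$ in the same way from $\hat\cT$. Let $\boldsymbol{\Lambda}$ be the diagonal matrix with diagonal $\mathbf{1}_\cT-\mathbf{1}_{\hat\cT}$. The resolvent identity gives
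\[
\hat\bOm-\bOm=v\hat\bOm\boldsymbol{\Lambda}\bOm,\qquad
\hat{\mathbf{z}}-\mathbf{z}=\hat\bOm\boldsymbol{\Lambda}(v\mathbf{z}+\mu\mathbf{1}).
\]
The moments $\E z_j^4$ are bounded in terms of $K$ and $s$. By the Cauchy--Schwarz inequality, $\E\|\hat\bOm-\bOm\|_F^2$ and $\E\|\hat{\mathbf{z}}-\mathbf{z}\|^2$ are therefore $O(\mu^2\sqrt p\,M_0)$ for fixed $s$. Consequently the average over $i$ of $\PP(|\hat Z_i-Z_i|>1)$ tends to $0$ as $\mu\to\infty$.

\emph{The decoder.} Take
\[
\cJ=\hat\cT\cup\{i:|\hat Z_i|>(1+\eta/4)s\}.
\]
Count as lost all small entries outside $\cJ$ and all large entries outside $\hat\cT$. Choose $s$, and then $\mu$, large. By (\ref{stair2}) and (\ref{miss}), the expected lost mass per index is at most $(1-\epsilon)f(\Theta-\Delta/2)$. By (\ref{false}), $\E|\cJ\setminus\cI|\le f\Delta M_0/10$. Also $\E|\hat\cT|<\rho M_0$.

For large $M$, repeat the block along the diagonal, and use zero columns for the fewer than $M_0$ remaining indices. The blocks are independent, so the law of large numbers applies. With probability tending to $1$, we have $|\hat\cT|\le L$, and $|\cJ|$ exceeds $L$ by at most $f\Delta M/10+o(M)$. Delete the excess from $\cJ\setminus\hat\cT$. Each deletion loses additional mass at most $2$, since large entries outside $\hat\cT$ have already been counted. The total lost mass is then at most $(1-\epsilon)f(\Theta-\Delta/5)M+o(M)$. By (\ref{prior}), the decoder succeeds with probability tending to $1$.
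\end{proof}

\subsection{A Graph for a Halting Machine}

\begin{lem}\label{perfect}
If $\TM$ halts, there is a non-empty labeled graph in which every vertex is perfect.
\end{lem}

\begin{proof}
Take an action in which every point is accepted, and join $p$ to $pw$ whenever $w\in\cB$ and $pw\ne p$. All degrees are at most $|\cB|$. Take two copies of this graph, and join the two copies of each vertex of degree less than $|\cB|$. Repeating this step yields a $|\cB|$-regular graph. Finally, replace each vertex by two adjacent twins, and each edge by the four edges between the corresponding twins.

The result is $d$-regular, and every edge lies in a triangle. Its vertex set is a union of copies of the original action, and $p\cB$ lies in the closed neighborhood of $p$.

Color the vertices greedily so that distinct vertices at distance at most $3$ receive distinct colors. Let $\tau_p=(C_p,\varphi_p)$, where $C_p$ is the set of colors in the closed neighborhood of $p$, and $\varphi_p(w)$ is the color of $pw$. If $p'$ is in this neighborhood and $\varphi_p(w)$ is its color, then $pw=p'$. Hence $\tau_p\to\tau_{p'}$. It follows that each $\tau_p$ is a type, and that $\{\tau_p,\tau_{p'}\}$ is a label for each edge $pp'$. We give the edge this label.

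Let $p'$ and $p''$ be distinct neighbors of $p$. Their colors differ. If the color of $p''$ lies in $C_{p'}$, the vertex of that color in the closed neighborhood of $p'$ is within distance $3$ of $p''$, and so equals $p''$. Thus the required edge is present, and there is no violation.
\end{proof}

\subsection{Proof of Theorem \ref{ach}}\label{ss:ach}

The identity matrix is a $2$-frame of cost $0$, so Lemma \ref{decoder} gives $R(P_\TM,\alpha_\TM)\le1+\xi\le2$. Now suppose that $\TM$ halts. By the same lemma, it suffices to find a $2$-frame with $N_0=M_0/2$ and cost at most $\Theta-\Delta$.

Take the graph of Lemma \ref{perfect}. Let $\mathbf{F}$ be its adjacency matrix, with weight $h_a$ on the edges labeled $a$. Then $\|\mathbf{F}\|\le1/4$. Let $\mathbf{O}$ be a Hadamard matrix of order $n\ge\epsilon^{-4}$, normalized to be orthogonal, and put
\[
\bU=\mathbf{F}\otimes\begin{pmatrix}\bI&0\\0&-\bI\end{pmatrix}
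+(\bI-\mathbf{F}^2)^{1/2}\otimes\begin{pmatrix}0&\mathbf{O}\\ \mathbf{O}^T&0\end{pmatrix}.
\]
The two right-hand factors are anticommuting symmetric involutions. So $\bU$ is symmetric, $\bU^2=\bI$, and its diagonal is zero. Hence $\bI+\bU$ is the Gram matrix of a $2$-frame $\bA$ with $N_0=M_0/2$ and $\bS=2\bI$.

The first term of $\bU$ consists of disjoint signed copies of the weighted graph. The second term vanishes within each copy, and its entries are at most $n^{-1/2}$ in absolute value. We call these entries \emph{weak}.

\emph{The term $\cC_0$.} For $|u|\le1$,
\[
\frac{v(1+u)}{1+v(1+u)}=\frac{\kappa(1+u)}{1+\kappa u}\le\kappa+\kappa(1-\kappa)u-\kappa^2(1-2\kappa)u^2 .
\]
Summing the left side over the eigenvalues $u$ of $\bU_{\cT\cT}$ gives $N_0-\tr\bW_\cT$. Since $\tr\bU_{\cT\cT}=0$ and $\E\tr\bU_{\cT\cT}^2=\epsilon^2M_0$, equation (\ref{trace}) yields
\begin{equation}\label{C0up}
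\cC_0(\bA)\le\gamma-2\gamma^2+4\kappa^3\epsilon^2=\gamma-2\gamma^2+0.4\Delta .
\end{equation}

\emph{The reward and the penalty.} Fix $i$, and apply Lemma \ref{local} with $\cN$ the set of its $d$ neighbors in its copy of the graph. By Chebyshev's inequality, the following holds except with probability $O(\epsilon^3)$: for each $j\in\cN\cup\{i\}$, the weak entries $U_{jl}$ with $l\in\cT$ have squares summing to at most $2\epsilon$. In that case $\zeta_i\le2\epsilon$. Discarding a further event of probability $O(\epsilon^3)$, we are in one of three cases.
\begin{enumerate}
\item $\cS$ is empty. Then $t_i=O(\epsilon)$.
\item $|\cS|\in\{1,2\}$, and no graph neighbor of an element of $\cS$ lies in $\cT'$. Then $t_i=\Phi_i(\bH;\cS)+O(\epsilon)$. Since $i$ is perfect, (\ref{pair}) shows that $\Phi_i(\bH;\cS)/\kappa$ is within $\kappa^2$ of $\cZ$. It equals some $h_a^2$ when $|\cS|=1$.
\item $\cS=\{j\}$, and $j$ has a graph neighbor in $\cT'$. Here $\zeta_j\le v$. If $a$ is the label of $ij$, then
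\[
t_i/\kappa=h_a^2/(1-\kappa\zeta_j)+O(\sqrt\epsilon),
\]
which is within $\kappa^2+O(\sqrt\epsilon)$ of $h_a^2$.
\end{enumerate}
Since $\kappa^2\le\vartheta/400$, the penalty vanishes in all three cases when $\epsilon$ is small. Thus $\E\psi_2(t_i/\kappa)=O(\epsilon^3)$. The second case with $|\cS|=1$ has probability $d\epsilon-O(\epsilon^2)$, so $\E\psi_1(t_i/\kappa)\ge d\epsilon-O(\epsilon^2)$.

Together with (\ref{C0up}), this gives
\[
\cC(\bA)\le\Theta_0+0.4\Delta+O(\epsilon^3)\le\Theta_0+\Delta=\Theta-\Delta
\]
for small $\epsilon$. \qed

\section{Proofs of Converses}\label{sec:conv}

\subsection{Genie-Aided Detection}

\begin{lem}\label{genie}
Let $(P,\alpha)$ come from a specification. If admissible matrices $\bA^{(M)}$ allow asymptotically reliable recovery, then $\limsup_M\cC(\bA^{(M)})\le\Theta+\Delta$. The same holds for random matrices independent of the signal and the noise, with the cost averaged over the matrix.
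\end{lem}

\begin{proof}
By (\ref{prior}) and the law of large numbers, the missed mass is at most $(1-\epsilon)f\Theta M+o(M)$ with probability tending to $1$. Every entry of absolute value at least $s$ has mass at least $1$. For large $\mu$, an entry is non-zero and of absolute value less than $s$ with probability at most $f$. Since $|\cJ|\le L$, it follows that
\begin{equation}\label{fa}
\E|\cJ\setminus\cI|\le\E|\cI\setminus\cJ|+o(M)\le2fM+o(M).
\end{equation}

Fix $i$ and condition on $i\notin\cT$. Let a genie reveal $\cT$ and all $x_j$ with $j\notin\cT\cup\{i\}$, and denote this information by $\mathcal{G}$. Given $\mathcal{G}$ and $x_i$, the vector $\mathbf{y}$ is Gaussian with covariance $\bW_\cT^{-1}$, and its mean is $\ba_ix_i$ plus a known vector.

Consider the log-likelihood ratio of $x_i=\pm s\beta_k$ against $x_i=0$. Under the first hypothesis it has distribution $\mathcal{N}(u/2,u)$, where $u=s^2\beta_k^2(1-t_i)$. If $t_i>\theta_k+\eta$, then $u\le(1-\eta)s^2$. Splitting according to whether the log-likelihood ratio exceeds $(1-\eta/2)s^2/2$, we obtain in this case
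\[
\PP(i\in\cJ\mid\mathcal{G},x_i=\pm s\beta_k)\le e^{(1-\eta/2)s^2/2}\,\PP(i\in\cJ\mid\mathcal{G},x_i=0)+e^{-\eta^2s^2/32}.
\]

Sum over $i$ and $k$, and use (\ref{stair1}) and $Q(\{0\})\ge1/2$. The expected missed mass of the small entries, divided by $M$, is at least
\[
(1-\epsilon)f\Big(\cC(\bA^{(M)})-\frac{\Delta}{10}-4e^{-\eta^2s^2/32}\Big)-8f\,e^{(1-\eta/2)s^2/2}\,\frac{\E|\cJ\setminus\cI|}{M}.
\]
By (\ref{fa}), the last term is at most $16fe^{-\eta s^2/4}+o(1)$. On the other hand, small entries have bounded mass, so this expectation is at most $(1-\epsilon)f\Theta+o(1)$. The claim follows for large $s$.
\end{proof}

\subsection{Graphs for a Machine That Does Not Halt}

\begin{lem}\label{sound}
Suppose that $\TM$ does not halt. In every labeled graph with $M$ vertices and maximum degree at most $1/g-1$, at least $\lambda gM$ vertices are not perfect.
\end{lem}

\begin{proof}
The labels at a perfect vertex $i$ share a unique type $\tau_i=(C_i,\varphi_i)$. For each color $c\in C_i\setminus\{\col(\tau_i)\}$, exactly one neighbor is joined to $i$ by a label $\{\tau_i,\tau'\}$ with $\col(\tau')=c$. Call this neighbor $i[c]$, and put $i[\col(\tau_i)]=i$.

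Let $i$ and $j$ be adjacent perfect vertices, joined by the label $\{\tau_i,\tau'\}$. We claim that
\begin{equation}\label{agree}
\tau_j=\tau'\qquad\text{and}\qquad i[c]=j[c]\ \text{ for all }c\in C_i\cap C_j .
\end{equation}
Take any $c\in C_i\cap C'$ other than $\col(\tau_i)$ and $\col(\tau')$. Such a color exists by the definition of a label. Let $\{\tau_i,\tau''\}$ be the label of the edge from $i$ to $k=i[c]$. There is no violation at $i$, so $jk$ is an edge labeled $\{\tau',\tau''\}$. This label contains $\tau_j$ but not $\tau_i$, so $\tau_j\ne\tau_i$. The label of $ij$ also contains $\tau_j$, whence $\tau_j=\tau'$. It follows that $j[c]=k$. For the two remaining colors, the equality $i[c]=j[c]$ is read from the label of $ij$. This proves (\ref{agree}).

For perfect $i$ and $w\in\cB$, put $i*w=i[\varphi_i(w)]$. Suppose that $j=i*w$ is also perfect, that $e\in E\cup E^{-1}$, and that $we\in\cB$. Then $\tau_i\to\tau_j$, so $\varphi_j(e)=\varphi_i(we)$. By (\ref{agree}),
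\begin{equation}\label{comp}
(i*w)*e=i*(we).
\end{equation}
In particular, on the set of $i$ for which both $i$ and $i*e$ are perfect, the map $i\mapsto i*e$ is injective, with inverse $j\mapsto j*e^{-1}$. For each $e\in E$, extend this map to a permutation of all the vertices. These permutations define an action of $F$.

Suppose that $i$ and all its neighbors are perfect. By (\ref{comp}) and induction on the length of $w$, we have $iw=i*w$ for all $w\in\cB$. Hence
\[
\{w\in\cB:iw=i\}=\varphi_i^{-1}(\col(\tau_i))\in\mathfrak{A},
\]
and $i$ is accepted. By Theorem \ref{AL}, at least $\lambda M$ vertices therefore lie in the closed neighborhood of a vertex that is not perfect. Each closed neighborhood has at most $1/g$ elements.
\end{proof}

\subsection{A Stable Welch-Type Bound}

The next lemma matches (\ref{C0up}) up to the term $0.4\Delta$, and shows that any matrix close to the bound is close to a tight frame.

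\begin{lem}\label{welch}
Let $\bA$ be admissible with $M/2\le N\le(\frac12+\epsilon^2)M$, and let $\sigma_1,\dots,\sigma_N$ be the eigenvalues of $\bS$. Then
\[
\cC_0(\bA)\ge\gamma-2\gamma^2-8\epsilon^3+\frac12\Big(1-\frac{\tr\bS}{M}\Big)+\frac{\gamma}{2M}\sum_{l=1}^N\frac{(\sigma_l-2)^2}{1+\epsilon\sigma_l}.
\]
\end{lem}

\begin{proof}
Let $\bX=v\bA_\cT\bA_\cT^T$. For every symmetric $\bY$, expanding $(\bY-\bW_\cT)(\bX+\bX^2)(\bY-\bW_\cT)\succeq0$ gives
\[
\bI-\bW_\cT\succeq\bX\bY+\bY\bX-\bY(\bX+\bX^2)\bY .
\]
We have $\E\bX=\epsilon v\bS$ and, by admissibility, $\E\bX^2\preceq\epsilon^2v^2\bS^2+\epsilon(1-\epsilon)v^2\bS$. Taking $\bY=\big((1+(1-\epsilon)v)\bI+\epsilon v\bS\big)^{-1}$, we obtain
\[
\E(\bI-\bW_\cT)\succeq\epsilon v\bS\bY=\gamma\bS\big((1-\gamma)\bI+\gamma\bS\big)^{-1}.
\]
Put $u=1-\tr\bS/M\ge0$ and $\phi(\sigma)=\sigma^2/(1-\gamma+\gamma\sigma)$. By (\ref{trace}),
\[
\cC_0(\bA)\ge u-\gamma+\frac{\gamma}{M}\sum_l\phi(\sigma_l).
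\]
A direct calculation gives
\[
\phi(\sigma)=\frac{4}{1+\gamma}+\frac{4(\sigma-2)}{(1+\gamma)^2}+\Big(\frac{1-\gamma}{1+\gamma}\Big)^2\frac{(\sigma-2)^2}{1-\gamma+\gamma\sigma}.
\]
Since $N\ge M/2$ and $\sum_l(\sigma_l-2)\ge-(u+2\epsilon^2)M$, we get
\[
\frac1M\sum_l\phi(\sigma_l)\ge\frac{2}{1+\gamma}-4u-8\epsilon^2+\frac1{2M}\sum_l\frac{(\sigma_l-2)^2}{1+\epsilon\sigma_l}.
\]
The lemma follows from $2/(1+\gamma)\ge2-2\gamma$ and $4\gamma\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}\label{ss:conv}

Suppose that $\TM$ does not halt. We show that every admissible $\bA$ with $M\ge\epsilon^{-2}$ and $N\le(\frac12+\epsilon^2)M$ satisfies
\begin{equation}\label{goal}
\cC(\bA)\ge\Theta_0+4\Delta-O(\epsilon^{9/4}).
\end{equation}
For small $\epsilon$, the right side exceeds $\Theta+\Delta=\Theta_0+3\Delta$, and Lemma \ref{genie} then proves the theorem.

After appending zero rows, we may assume $N\ge M/2$. We may also assume $\cC(\bA)\le\gamma$, since $\Theta_0+4\Delta\le\gamma$.

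\subsubsection{Removing the large eigenvalues}
By (\ref{DD0}), $\cC_0(\bA)\le\gamma/(1-\epsilon)$. Lemma \ref{welch} therefore gives
\[
M-\tr\bS=O(\epsilon^2M),\qquad \sum_l\frac{(\sigma_l-2)^2}{1+\epsilon\sigma_l}=O(\epsilon M).
\]
For $\sigma>\epsilon^{-1/2}$, the summand is at least $\sigma\epsilon^{-1/2}/8$. So the eigenvalues above $\epsilon^{-1/2}$ have sum $O(\epsilon^{3/2}M)$.

Write $\ba_j=\ba_j'+\ba_j''$, where $\ba_j'$ is the projection of $\ba_j$ onto the eigenspaces of $\bS$ with eigenvalue at most $\epsilon^{-1/2}$. Let $\bG$ be the Gram matrix of the $\ba_j'$, and let $\boldsymbol{\Pi}$ be the projection onto the range of $\bG$. Put $u_j=1-G_{jj}$ and $r_j=\sum_lG_{jl}^2$. Then
\[
\sum_ju_j=O(\epsilon^{3/2}M),\qquad\|\bG-2\boldsymbol{\Pi}\|_F^2=O(\epsilon M).
\]
If $r_j>9$, the $j$th row of $\bG-2\boldsymbol{\Pi}$ has squared norm at least $r_j/9$. Hence $\sum_{j:r_j>9}r_j=O(\epsilon M)$.

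In the notation of Lemma \ref{local}, use $\bI-\bW_{\cT'}\preceq v\bA_{\cT'}\bA_{\cT'}^T$ on $\ba_j'$ and $\bI-\bW_{\cT'}\preceq\bI$ on $\ba_j''$. This gives $\zeta_j\le2\|\ba_j''\|^2+2v\sum_{l\in\cT'}G_{jl}^2$. Since $u_j=1-H_{jj}+\|\ba_j''\|^2$, it follows that
\begin{equation}\label{ptwise}
\zeta_j\le2u_j+2v\sum_{l\in\cT'}G_{jl}^2,\qquad t_i\le2u_i+2v\sum_{l\in\cT\setminus\{i\}}G_{il}^2 .
\end{equation}

Call $j$ \emph{regular} if $u_j\le\epsilon^{5/4}$ and $r_j\le9$. Let $\cN_i=\{j\ne i:G_{ij}^2\ge2g\}$. Call $i$ \emph{good} if $i$ and all elements of $\cN_i$ are regular.

There are $O(\epsilon^{1/4}M)$ irregular indices, and their values $r_j$ have sum $O(\epsilon^{1/4}M)$. Each $j$ lies in at most $r_j/(2g)$ of the sets $\cN_i$. So there are $O(\epsilon^{1/4}M)$ indices that are not good, and their values $r_i$ also have sum $O(\epsilon^{1/4}M)$. By (\ref{ptwise}) and $\psi_1(z)\le z/\vartheta$,
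\begin{equation}\label{bad}
\sum_{i\text{ not good}}\epsilon\,\E\psi_1(t_i/\kappa)=O(\epsilon^{9/4}M).
\end{equation}

\subsubsection{The graph of the matrix}
Join distinct regular indices $i,j$ by an edge labeled $a$ if $|G_{ij}^2-h_a^2|\le g$. Call this edge \emph{precise} if $|G_{ij}^2-h_a^2|<\vartheta$. Every edge has $G_{ij}^2\ge19g$, so all degrees are at most $9/(19g)\le1/g-1$. Thus Lemma \ref{sound} applies to this graph.

Fix a good $i$, and apply Lemma \ref{local} with $\cN=\cN_i$, a set of size at most $9/(2g)$. Let $\bar\bG$ be $\bG$ with its diagonal replaced by ones. On regular indices, the entries of $\bH$ and $\bar\bG$ differ by at most $\epsilon^{5/4}$. The set $\cT'$ is independent of $\cS$. So (\ref{ptwise}) shows that, whenever $|\cS|\le2$,
\begin{equation}\label{cond}
\E\big[\,|t_i-\Phi_i(\bar\bG;\cS)|\ \big|\ \cS\big]=O(\epsilon).
\end{equation}

\subsubsection{The reward}
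Suppose that $\cS$ is empty and $\psi_1(t_i/\kappa)>0$. Then $t_i\ge19g\kappa$, and (\ref{ptwise}) gives $\sum_{l\in\cT'}G_{il}^2\ge4g$ for small $\epsilon$. Each term of this sum is less than $2g$. Hence
\[
\sum_{l,l'\in\cT',\ l\ne l'}G_{il}^2G_{il'}^2\ge8g^2 .
\]
The left side has mean at most $81\epsilon^2$, so this event has probability $O(\epsilon^2)$. The event $|\cS|\ge2$ also has probability $O(\epsilon^2)$. For $\cS=\{j\}$ we use (\ref{pair}) and (\ref{cond}). Writing $n_i$ for the number of precise edges at $i$, we obtain
\begin{equation}\label{reward}
\E\psi_1(t_i/\kappa)\le\epsilon\sum_{j\in\cN_i}\psi_1(G_{ij}^2)+O(\epsilon^2)\le\epsilon n_i+O(\epsilon^2).
\end{equation}

\subsubsection{The penalty}
Call a violation at $i$ \emph{visible} if its pair of labels is forbidden, or if both its edges are precise. Let $ij,ik$ be a visible violation, with labels $a,b$. Put $(p_1,p_2,p_3)=(G_{ij},G_{ik},G_{jk})$ and $z=\Phi_i(\bar\bG;\{j,k\})/\kappa$. We claim that $\psi_2(z)=1$.

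By (\ref{pair}), $z$ is within $\kappa^2\le\vartheta$ of $p_1^2+p_2^2-2\kappa p_1p_2p_3$, and hence within $3g$ of $h_a^2+h_b^2$. If the pair $a,b$ is forbidden, then $\dist(z,\cZ)\ge16g$, and the claim holds.

Otherwise both edges are precise, and the pair requires a label $c$. If $\psi_2(z)<1$, then $z$ is within $2\vartheta$ of one of the points $h_a^2+h_b^2\pm2\kappa h_ah_bh_c$. This gives
\[
2\kappa\,\big||p_1p_2p_3|-h_ah_bh_c\big|\le5\vartheta=5\kappa g^2 .
\]
Precision of the two edges also gives $\big||p_1p_2|-h_ah_b\big|\le\kappa\le g^2/2$. Since $h_ah_b\ge20g$, we conclude that $\big||p_3|-h_c\big|\le3g/20$, and so $|p_3^2-h_c^2|\le g$. As $j$ and $k$ are regular, $jk$ is an edge labeled $c$. This contradicts the violation and proves the claim.

Let $n_i'$ be the number of visible violations at $i$. The events $\cS=\{j,k\}$ are disjoint, and each has probability $\epsilon^2-O(\epsilon^3)$. Since $\psi_2\ge0$, (\ref{cond}) gives
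\begin{equation}\label{penalty}
\E\psi_2(t_i/\kappa)\ge\epsilon^2n_i'-O(\epsilon^3).
\end{equation}

\subsubsection{Conclusion}
For every good $i$,
\begin{equation}\label{count}
n_i-2n_i'\le d-\ind(i\text{ is not perfect}).
\end{equation}
To see this, suppose first that there are $k\ge1$ forbidden pairs at $i$. Deleting one edge from each and using (\ref{atmostd}) gives $n_i\le d+k$, while $n_i'\ge k$. If there is no forbidden pair, the degree is at most $d$. Then either $n_i\le d-1$, or $i$ has exactly $d$ edges, all precise, in which case every violation is visible. This proves (\ref{count}).

By Lemma \ref{sound}, at least $\lambda gM-O(\epsilon^{1/4}M)$ good indices are not perfect. Combining (\ref{bad}), (\ref{reward}), (\ref{penalty}) and (\ref{count}) with Lemma \ref{welch}, we get
\[
\cC(\bA)\ge\gamma-2\gamma^2-\nu\epsilon^2(d-\lambda g)-O(\epsilon^{9/4}).
\]
By (\ref{spec}), this is (\ref{goal}). \qed

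\section{Gaussian Measurement Matrices}\label{sec:gauss}

\begin{proof}[Proof of Theorem \ref{gauss}]
When $n$ is a power of $4$, the space $\mathbb{R}^n$ contains $n/2+1$ orthonormal bases such that vectors from different bases have inner product $\pm n^{-1/2}$ \cite{CCKS}. Choose such an $n\ge\max(400,4K)$. The union of $2K$ of these bases is a $2K$-frame with $M_0=2Kn$ columns.

Use the specification with $2K$ in place of $K$, and with
\[
v=\frac1{80K^2},\qquad\epsilon=\frac1{4M_0},\qquad\xi=\frac1{2K},\qquad\Theta=\frac12,\qquad\Delta=\frac14,\qquad D(t)=\min\Big(1,\frac{4t}{\epsilon v}\Big).
\]
For this frame, $t_i=0$ unless $\cT$ is non-empty. Its cost is therefore at most $\epsilon M_0=\Theta-\Delta$, and Lemma \ref{decoder} gives $R(P,\alpha)\le1/K$.

Now let the columns be independent and uniform on the unit sphere of $\mathbb{R}^N$, where $N=\lfloor\delta M\rfloor$. Put $\bX=v\bA_{\cT\setminus\{i\}}\bA_{\cT\setminus\{i\}}^T$ and $u=\epsilon v/\delta$. In probability, $\tr\bX/N\to u$ and $\tr\bX^2/N\to u^2+vu$.

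The column $\ba_i$ is independent of $\bX$. Given $\bX$, the interference $t_i=\ba_i^T\bX(\bI+\bX)^{-1}\ba_i$ thus has variance $O(1/N)$. By the Cauchy--Schwarz inequality, its conditional mean satisfies
\[
\frac1N\tr\big(\bX(\bI+\bX)^{-1}\big)\ge\frac{(\tr\bX)^2}{N(\tr\bX+\tr\bX^2)}\longrightarrow\frac{u}{1+v+u}\ge\frac{\epsilon v}{2}.
\]
Hence $D(t_i)\to1$ in probability, and the average cost tends to $1>\Theta+\Delta$. By Lemma \ref{genie}, recovery is not asymptotically reliable.
\end{proof}

\end{document}
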